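\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{dem}{\medbreak\noindent{\sc Proof: }}{\hfill$\square$\par\medbreak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Qcal}{\mathcal{Q}}

\title{One-sided forms of Roth's discrepancy theorem\footnote{AMS classification: 11K38, 11B25, 11N36. Keywords: arithmetic progressions, one-sided discrepancy.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sequence of $N$ signs with sum zero has sum at least $N^{1/8-\varepsilon}$ along some arithmetic progression. We also show that Roth's lower bound $N^{1/4}$ for real sequences becomes false when the absolute value is removed: some sequences of logarithmic size have no such sum above $N^{1/5+\varepsilon}$. For short progressions modulo a prime, the two-sided exponent survives.
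\end{abstract}

\section{Introduction}

We shall establish the following.

\begin{thm}\label{main}
Let $\varepsilon>0$ and let $N$ be large enough. Whenever the real numbers $s_1,\dots,s_N$ have sum zero and satisfy $1\le|s_n|\le N^{1/9}$, there is an arithmetic progression $P\subset[1,N]$ with
\begin{equation*}
\sum_{n\in P}s_n\ge N^{1/8-\varepsilon}.
\end{equation*}
One such sequence, with $|s_n|\ll(\log N)^2$, satisfies
\begin{equation*}
\sum_{n\in P}s_n\le CN^{1/5}\log N
\end{equation*}
for every arithmetic progression $P\subset[1,N]$, the constant $C$ being absolute.
\end{thm}

Roth showed in \cite{Roth64} that a subset of $[1,N]$ of density $\eta$ deviates from its expected size by $\gg\sqrt{\eta(1-\eta)}\,N^{1/4}$ on some progression. The argument applies to any real sequence. When the mean square is $v$ and $k\le\sqrt N$, it produces a progression of at most $k$ terms on which the sum has absolute value $\gg\sqrt{vk}$. Beck proved in \cite{Beck} that the exponent $1/4$ is the right one, and Matou\v sek \& Spencer obtained the exact order in \cite{MS}.

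All of this leaves the sign of the deviation undecided, whereas a density increment needs an excess. Roth took up the one-sided problem in \cite{Roth67}, for sequences of sum zero with $1\le|s_n|\le\Lambda$. He obtained an excess $\gg_\Lambda\sqrt k$ on a progression of about $k$ terms, provided $N$ is large enough in terms of $k$ and $\Lambda$. We refer to \cite{SS} for an account of this work and of its continuation, notably by S\'ark\"ozy. The question we address is whether the one-sided estimate holds in the range where the two-sided one does. Theorem~\ref{main} says that it does not, even if we allow the loss of any fixed power of $\Lambda$. We are not aware of an earlier example to this effect, nor of an earlier lower bound as large as $N^{1/8-\varepsilon}$.

Our results are more precise when the length is restricted. For a real function $f$ on $[1,N]$, let $E_k(f)$ be the largest value of $\sum_{n\in P}f(n)$ over the progressions $P\subset[1,N]$ with at most $k$ terms.

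\begin{thm}\label{lower}
Let $f:[1,N]\to[-1,1]$ satisfy $\sum f(n)=0$ and $\sum f(n)^2=vN>0$. For every integer $k$ with $v^{-2}\le k\le\sqrt N$, we have
\begin{equation*}
E_k(f)\gg_\varepsilon v^{1/2}k^{1/4}N^{-\varepsilon}.
\end{equation*}
\end{thm}

\begin{thm}\label{upper}
There are absolute constants $k_0$ and $C$ such that the following holds when $k_0\le k\le N$.
\begin{enumerate}
\item[(a)] There is a real sequence $s=(s_n)_{n\le N}$ of sum zero, with $1\le|s_n|\le C(\log N)^2$, such that
\begin{equation*}
E_k(s)\le C\min(k^{1/3},N^{1/5})\log N.
\end{equation*}
\item[(b)] If $N\ge k^2$ and $1\le\lambda\le k^{3/5}$, there is a set $B\subset[1,N]$ whose density $\beta$ satisfies $\lambda/4\le\beta k\le3\lambda$, and such that
\begin{equation*}
|B\cap P|\ge\beta|P|-C\lambda^{1/3}\log N
\end{equation*}
for every progression $P\subset[1,N]$ with at most $k$ terms.
\end{enumerate}
\end{thm}

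By part (a), an excess $\sqrt k\,(\max|s_n|)^{-A}$ cannot be guaranteed unless $\log N\gg_A k^{1/(12A+6)}$. Part (b) shows the same failure for ordinary sets, where the two-sided bound is $\lambda^{1/2}$. Nothing of the kind happens modulo a prime.

\begin{thm}\label{cyclic}
Let $r\ge3$ and $k\ge2$ be integers and let $p>k^r$ be a prime. Let $f:\Z/p\Z\to[-1,1]$ have mean zero and mean square $v\ge1/k$. There are residues $n$ and $d\ne0$ such that
\begin{equation*}
\sum_{0\le j<k}f(n+jd)\gg_r\sqrt{vk}\;k^{-2/r}.
\end{equation*}
\end{thm}

Random signs show that the exponent $1/2$ cannot be increased here.

The lower bounds rest on a comparison of the second and third moments of the sums over progressions. Calling on a third moment to fix a sign is a familiar device; see \cite{RST} for graphs. The work lies in bounding it. Over the integers we exploit the average over the shapes of three-term configurations, and modulo $p$ we use the fact that a small set of frequencies cannot be stable under many dilations. The examples are built by sifting out one random class modulo each of many primes.

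We fall short of determining the exponent in Theorem~\ref{main}, which lies between $1/8$ and $1/5$. Moreover our examples are not sequences of signs. For these, the exponent lies between $1/8$ and $1/4$, and it may well be $1/4$.

We write $e(x)=e^{2i\pi x}$ and denote by $\|x\|$ the distance from $x$ to $\Z$. Intervals such as $[1,N]$ are intervals of integers. Functions on $[1,N]$ are extended by zero, and $\hat f(\alpha)=\sum f(n)e(n\alpha)$. Finally, $\tau^*$ is the largest number of divisors of an integer in $[1,N]$, so that $R=\tau^*\log2N$ is $\ll_\varepsilon N^\varepsilon$.

\section{Inequalities for functions bounded from above}

We begin with an abstract statement, which is a classical bound for the skewness.

\begin{lem}\label{moment}
Let $\mu$ be a positive measure of total mass at most $1$ on a finite set. Let $S$ be a real function on this set with $S\le h$ and $\int S\,d\mu=0$. Put $M_j=\int S^j\,d\mu$ and assume that $M_2>0$. Then $h>0$ and
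\begin{equation*}
M_2\le h^2+h|M_3|/M_2.
\end{equation*}
\end{lem}

\begin{dem}
The function $S$ takes a positive value, whence $h>0$. For real $t$ we have
\begin{equation*}
0\le\int(h-S)(S+t)^2\,d\mu\le hM_2+ht^2-M_3-2tM_2.
\end{equation*}
The choice $t=M_2/h$ gives $M_2^2\le h^2M_2-hM_3$.
\end{dem}

Thus $h$ can be much smaller than $\sqrt{M_2}$ only if the variance is carried by rare and very negative values. This is what happens in the examples of section~\ref{examples}.

The trace of a progression on $[1,N]$ is again a progression. When $f$ has sum zero, $E_k(f)$ is non-negative, and it therefore bounds from above the sum of $f$ over every progression of $\Z$ with at most $k$ terms. This one-sided information already controls the Fourier transform.

\begin{lem}\label{fourier}
Let $f$ be a real function on $[1,N]$ of sum zero, let $k\le\sqrt N$ and put $h=E_k(f)$. Then $|\hat f(\alpha)|\le10hN/k$ for all $\alpha$.
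\end{lem}

\begin{dem}
By Dirichlet's theorem, there is a positive integer $d\le2k$ with $\|d\alpha\|\le1/(2k)$. The function $U(n)=\sum_{0\le j<k}f(n+jd)$ is at most $h$ and has sum zero. Its support has at most $N+2k^2\le3N$ points. Hence $\sum|U(n)|=2\sum\max(U(n),0)\le6hN$. On the other hand,
\begin{equation*}
|\hat U(\alpha)|=|\hat f(\alpha)|\,\Bigl|\sum_{0\le j<k}e(jd\alpha)\Bigr|\ge\frac{2k}{\pi}|\hat f(\alpha)|,
\end{equation*}
and $3\pi<10$.
\end{dem}

\section{Three auxiliary estimates}

The first one is the divisor bound, in the shape we need.

\begin{lem}\label{divisor}
Let $g\ge0$ be a function on $\Z$ that vanishes when $|t|\ge N$, and let $\ell\ge1$. Then
\begin{equation*}
\sum_{c\ne0}\sum_{u\ne0}g(cu)\le2\tau^*\sum_tg(t),\qquad
\sum_{0<|c|<\ell}\ \sum_{u\in\Z}g(cu)\le2\ell g(0)+2\tau^*\sum_tg(t).
\end{equation*}
\end{lem}

\begin{dem}
An integer $t$ with $0<|t|<N$ has at most $2\tau^*$ factorizations $t=cu$.
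\end{dem}

The second one majorizes a geometric sum by a trigonometric polynomial with small coefficients.

\begin{lem}\label{kernel}
For $D\ge1$, there is an even trigonometric polynomial $\Phi(x)=\sum_u\phi(u)e(ux)$ with $0\le\phi(u)\ll\log2D$ and
\begin{equation*}
\Phi(x)\ge\min\bigl(D,1/(2\|x\|)\bigr).
\end{equation*}
\end{lem}

\begin{dem}
The Fej\'er kernel $K_H(x)=\sum_{|u|<H}(1-|u|/H)e(ux)$ is non-negative, and is at least $4H/\pi^2$ when $\|x\|\le1/(2H)$. We take $\Phi=5\sum K_H$, where $H$ runs through the powers of $2$ in $[1,D]$. Given $x$, it is enough to keep the largest $H$ that does not exceed the minimum in the statement.
\end{dem}

The third one will be used only modulo $p$.

\begin{lem}\label{dilation}
Let $p>k^r$ be a prime and let $u$ be a real function on $\Z/p\Z$, supported on a set $\Gamma$ that does not contain $0$. Then
\begin{equation*}
\sum_{\xi}\Bigl(\sum_{1\le a\le k}u(a\xi)\Bigr)^2\ll_r k\,(k|\Gamma|)^{1/r}\sum_\xi u(\xi)^2.
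\end{equation*}
\end{lem}

\begin{dem}
The left-hand side is the quadratic form of the matrix
\begin{equation*}
G(x,y)=\#\{(a,b)\in[1,k]^2:\ bx=ay\}\qquad(x,y\in\Gamma).
\end{equation*}
This matrix is thus positive semi-definite, and its largest eigenvalue is at most $(\operatorname{tr}G^r)^{1/r}$. The trace counts the solutions of $b_ix_i=a_ix_{i+1}$ for $1\le i\le r$, with $x_{r+1}=x_1$. A solution is determined by $x_1$ and the $a_i$, $b_i$. As $x_1\ne0$, the products $a_1\cdots a_r$ and $b_1\cdots b_r$ are congruent modulo $p$. Both are less than $p$, so they are equal. By the divisor bound, each of the $k^r$ choices of the $a_i$ leaves $\ll_r k$ choices for the $b_i$. Hence $\operatorname{tr}G^r\ll_r|\Gamma|k^{r+1}$.
\end{dem}

\section{Moments over a family of progressions}\label{family}

\subsection{The family and its variance}

Throughout this section, $f$, $v$ and $k$ are as in Theorem~\ref{lower}. We set
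\begin{equation*}
h=E_k(f),\qquad\ell=\lfloor\sqrt k\rfloor,\qquad D=\lfloor N/\ell\rfloor,\qquad V=v\ell.
\end{equation*}
The hypotheses force $N\ge2$, and they imply
\begin{equation}\label{sizes}
\ell^4\le k^2\le N,\qquad D\ge\max\bigl(2\ell,N/(2\ell)\bigr),\qquad V\ge1/2,\qquad\ell\le vN.
\end{equation}
We study the sums
\begin{equation*}
S(n,d)=\sum_{0\le j<\ell}f(n+jd),
\end{equation*}
the difference $d$ being weighted by $w(d)=D^{-1}\max(0,1-|d|/D)$. These weights add up to $1$. When $|d|<D$, the sum $S(n,d)$ vanishes unless $-N<n\le2N$. We let $\mu$ give the mass $w(d)/(3N)$ to each pair $(n,d)$ with $-N<n\le2N$ and $0<|d|<D$. The total mass is at most $1$, we have $S\le h$ on these pairs, and $\int S\,d\mu=0$. The moments $M_2$ and $M_3$ refer to this measure.

Put $\rho(t)=\sum_nf(n)f(n+t)$. We have $\rho(0)=vN$ and, by Parseval's identity and Lemma~\ref{fourier},
\begin{equation}\label{energy}
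\sum_t\rho(t)^2=\int_0^1|\hat f(\alpha)|^4d\alpha\le100\,vh^2N^3/k^2.
\end{equation}

The next lemma is a form of Roth's mean square estimate.

\begin{lem}\label{second}
We have $M_2\ge V/6$.
\end{lem}

\begin{dem}
For any integer $c$,
\begin{equation*}
\sum_dw(d)\rho(cd)=D^{-1}\int_0^1|\hat f(\alpha)|^2K_D(c\alpha)\,d\alpha\ge0.
\end{equation*}
Expanding the square and retaining the diagonal terms, we find that $\sum_dw(d)\sum_nS(n,d)^2\ge\ell vN$. The term $d=0$, which has to be removed, equals $\ell^2vN/D\le\ell vN/2$.
\end{dem}

\subsection{Configurations of three distinct points}

Let $\Acal$ be the set of pairs $(a,b)$ such that $a$, $b$ and $b-a$ are non-zero and less than $\ell$ in absolute value. Define
\begin{equation*}
T(a,b)=\sum_dw(d)\sum_xf(x)f(x+ad)f(x+bd).
\end{equation*}
Such averages are usually controlled through Cauchy's inequality, as in \cite{Gowers}. Here $d$ only goes up to $N/\ell$, and a bound for each pair separately loses a power of $\ell$. We recover it by summing over the pairs, since the shifts that occur then range over all integers up to $N$ with small multiplicity.

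\begin{lem}\label{triples}
We have
\begin{equation*}
\ell\sum_{(a,b)\in\Acal}|T(a,b)|\ll RN\bigl(V^{3/2}+Vh\bigr).
\end{equation*}
\end{lem}

\begin{dem}
Put $F_s(y)=f(y)f(y+s)$ and, with $\Phi$ as in Lemma~\ref{kernel},
\begin{equation*}
I(s,c)=\int_0^1|\hat F_s(\theta)|^2\Phi(c\theta)\,d\theta,\qquad
Z(c)=\sum_{d\in\Z}\sum_yf(y)^2f(y+cd)^2.
\end{equation*}
Both quantities are non-negative, and $I(s,c)=0$ when $|s|\ge N$.

Fix $(a,b)\in\Acal$ and write $c=b-a$. The weight $w$ is the average of the uniform probabilities on the intervals $[-y,D-1-y]$, for $0\le y<D$. Let $J$ be one of these intervals. By Cauchy's inequality in $x$,
\begin{multline*}
\Bigl(\sum_xf(x)\sum_{d\in J}f(x+ad)f(x+bd)\Bigr)^2\\
\le vN\sum_{|m|<D}\ \sum_{d\in J\cap(J-m)}\ \sum_yF_{am}(y)F_{bm}(y+cd),
\end{multline*}
where we have set $y=x+ad$. The part of the triple sum with $m=0$ is at most $Z(c)$. When $m\ne0$, we express the sum over $y$ by Parseval's identity and sum the geometric series in $d$. This part is then at most
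\begin{equation*}
\int_0^1|\hat F_{am}(\theta)\hat F_{bm}(\theta)|\,\Phi(c\theta)\,d\theta\le\tfrac12\bigl(I(am,c)+I(bm,c)\bigr).
\end{equation*}
The resulting bound does not depend on $J$, so that
\begin{equation}\label{onepair}
D^2T(a,b)^2\le vN\Bigl(Z(c)+\tfrac12\sum_{m\ne0}\bigl(I(am,c)+I(bm,c)\bigr)\Bigr).
\end{equation}

We now sum over $\Acal$. Each $c$ arises from at most $2\ell$ pairs. We apply Lemma~\ref{divisor} to $g(t)=\sum_yf(y)^2f(y+t)^2$, for which $g(0)\le vN$ and $\sum_tg(t)=v^2N^2$. Since $\ell\le vN$, this yields
\begin{equation}\label{diag}
\sum_{(a,b)\in\Acal}Z(b-a)\le2\ell\bigl(2\ell vN+2\tau^*v^2N^2\bigr)\ll\tau^*\ell v^2N^2.
\end{equation}
Next, a pair is determined by $(a,c)$ and also by $(b,c)$. By the first part of Lemma~\ref{divisor}, the terms with $m\ne0$ in \eqref{onepair} add up to at most
\begin{equation}\label{offdiag}
2\tau^*\sum_{0<|c|<\ell}\ \sum_{s\in\Z}I(s,c).
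\end{equation}
The sum over $s$ can be evaluated. Indeed $\sum_{s,y}F_s(y)F_s(y+t)=\rho(t)^2$, whence
\begin{equation*}
\sum_sI(s,c)=\sum_u\phi(u)\rho(cu)^2.
\end{equation*}
We use Lemma~\ref{divisor} once more, with $g=\rho^2$, and then \eqref{energy}. It follows that \eqref{offdiag} is
\begin{equation*}
\ll\tau^{*2}\,(\log2N)\bigl(\ell v^2N^2+vh^2N^3/k^2\bigr).
\end{equation*}
Together with \eqref{onepair} and \eqref{diag}, this gives
\begin{equation*}
D^2\sum_{(a,b)\in\Acal}T(a,b)^2\ll R^2\bigl(\ell v^3N^3+v^2h^2N^4/k^2\bigr).
\end{equation*}
As $|\Acal|\le4\ell^2$ and $D\ge N/(2\ell)$, a last use of Cauchy's inequality leads to
\begin{equation*}
\ell\sum_{(a,b)\in\Acal}|T(a,b)|\ll RN\Bigl(V^{3/2}\frac{\ell^2}{\sqrt N}+Vh\,\frac{\ell^2}{k}\Bigr),
\end{equation*}
and both fractions are at most $1$ by \eqref{sizes}.
\end{dem}

\subsection{The full third moment}

\begin{lem}\label{third}
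We have $|M_3|\ll R\bigl(V^{3/2}+Vh\bigr)$.
\end{lem}

\begin{dem}
The quantity $3NM_3$ differs from $\sum_dw(d)\sum_nS(n,d)^3$ by the term $d=0$, which has modulus at most $\ell^3vN/D\le2vN$. We expand the cube as a sum over three indices in $[0,\ell-1]$.

The triples of equal indices contribute at most $\ell vN=VN$ in modulus.

A triple $(i,j,j')$ of distinct indices contributes $T(j-i,j'-i)$, and each pair of $\Acal$ comes from at most $\ell$ triples. These triples are thus covered by Lemma~\ref{triples}.

There remain the triples with exactly two equal indices. Put $A(t)=\sum_nf(n)^2f(n+t)$. We have $|A(0)|\le vN$ and, by Parseval's identity and Lemma~\ref{fourier},
\begin{equation*}
\sum_t|A(t)|\le\Bigl(2N\sum_tA(t)^2\Bigr)^{1/2}\le\sqrt{2N}\,\frac{10hN}{k}\sqrt{vN}\le\frac{15hN^2}{k}.
\end{equation*}
By Lemma~\ref{divisor}, the contribution of these triples has modulus at most
\begin{equation*}
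\frac{3\ell}{D}\sum_{0<|c|<\ell}\sum_d|A(cd)|\ll\ell^3v+\tau^*hN\frac{\ell^2}{k}\ll VN+RNh.
\end{equation*}
Since $V\ge1/2$, all these terms are $\ll RN(V^{3/2}+Vh)$.
\end{dem}

\section{Comparing the moments}

\subsection{Over the integers}

We insert Lemmas~\ref{second} and~\ref{third} in Lemma~\ref{moment} and obtain
\begin{equation*}
V\ll R\bigl(h^2+h\sqrt V\bigr).
\end{equation*}
Hence $h\gg\sqrt V/R\gg_\varepsilon v^{1/2}k^{1/4}N^{-\varepsilon}$, which is Theorem~\ref{lower}.

To deduce the first half of Theorem~\ref{main}, we take $k=\lfloor\sqrt N\rfloor$ and $f(n)=s_n/\Lambda$, with $\Lambda=\max|s_n|$. Then $v\ge\Lambda^{-2}$, so that $v^{-2}\le N^{4/9}\le k$. Moreover $E_k(s)=\Lambda E_k(f)$ and $\Lambda v^{1/2}\ge1$. Theorem~\ref{lower}, with $\varepsilon/2$ in place of $\varepsilon$, gives the claim.

\subsection{Modulo a prime}

We now prove Theorem~\ref{cyclic}, and reset the notation accordingly. Put $V=vk\ge1$ and $S(n,d)=\sum_{0\le j<k}f(n+jd)$. Let $h$ be the maximum of $S$ over the pairs with $d\ne0$, and let $\mu$ give each of these pairs the mass $p^{-2}$.

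When $n$ and $d$ run through all residues, any two of the points $n+jd$ are independent and uniformly distributed. On removing $d=0$, we get
\begin{equation*}
M_2=vk-vk^2/p\ge V/2.
\end{equation*}

Write $f(n)=\sum_\xi\gamma(\xi)e(n\xi/p)$, so that $\gamma(0)=0$ and $\sum|\gamma(\xi)|^2=v$. Given $\xi\ne0$, choose $d$ with $d\xi=1$. The coefficient of $S(\cdot,d)$ at $\xi$ is $\gamma(\xi)\sum_{0\le j<k}e(j/p)$, while the mean of $|S(\cdot,d)|$ is at most $2h$. As in Lemma~\ref{fourier}, we infer that
\begin{equation}\label{coef}
|\gamma(\xi)|\le\pi h/k.
\end{equation}

In the third moment, restoring $d=0$ costs at most $vk^3/p\le V$. The triples of equal indices then contribute at most $V$ in modulus, and those with exactly two equal indices contribute nothing. A triple $(i,j,j')$ of distinct indices contributes
\begin{equation*}
\sum_\xi\gamma(a\xi)\gamma(b\xi)\gamma\bigl(-(a+b)\xi\bigr),\qquad a=j-j',\quad b=j'-i,
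\end{equation*}
and each of the at most $4k^2$ pairs $(a,b)$ occurs at most $k$ times.

Let $\Gamma$ be the set of $\xi$ with $|\gamma(\xi)|\ge v^{1/2}k^{-3/2}$. It is symmetric, does not contain $0$, and has at most $k^3$ elements. For a given pair $(a,b)$, the terms in which one of the three frequencies lies outside $\Gamma$ amount to at most $3v^{3/2}k^{-3/2}$, by Cauchy's inequality on the other two. Their total is $\ll V^{3/2}$. In the remaining terms we bound the third factor by \eqref{coef}, and apply Lemma~\ref{dilation} to the even function $u=|\gamma|\mathbf 1_\Gamma$. Their total is
\begin{equation*}
\ll k\cdot\frac hk\sum_\xi\Bigl(\sum_{1\le a\le k}u(a\xi)\Bigr)^2\ll_r hVk^{4/r}.
\end{equation*}
Thus $|M_3|\ll_rV^{3/2}+hVk^{4/r}$, and Lemma~\ref{moment} gives $V\ll_rh\sqrt V+h^2k^{4/r}$. We conclude that $h\gg_r\sqrt V\,k^{-2/r}$.

\section{Building the examples from random classes}\label{examples}

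Over the integers, the frequencies $a/q$ with a small prime denominator are permuted by almost all dilations, and Lemma~\ref{dilation} has no counterpart. We take advantage of this. A class modulo $q$ meets a progression in the expected number of points, up to an error less than $1$, unless $q$ divides the difference. In the latter case the class may contain the whole progression. This produces the large deviations that Roth's theorem requires, but they all have the same sign.

\subsection{The random choice}

Let $Q\ge2$ and $N\ge4Q$, and let $\Qcal$ be a set of $M\ge1$ primes $q$ with $Q<q\le2Q$. We select independently a uniformly distributed class $a_q$ modulo each $q\in\Qcal$, and set
\begin{equation*}
W(n)=\#\{q\in\Qcal:\ n\equiv a_q\bmod q\},\qquad
\overline W=\frac1N\sum_{n\le N}W(n),\qquad\delta=\sum_{q\in\Qcal}\frac1q.
\end{equation*}
We have $|\overline W-\delta|\le M/N$ and $\delta\ge M/(2Q)$. Whatever the classes,
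\begin{equation}\label{mean}
\delta/2\le\overline W\le3\delta/2.
\end{equation}
Given a progression $P\subset[1,N]$, we call $d$ its difference, with $d=1$ if $P$ is a single point. We let $X_q(P)$ be the number of its points in the class $a_q$.

\begin{lem}\label{random}
With probability at least $1-2/N$, every progression $P\subset[1,N]$ satisfies
\begin{equation*}
\sum_{\substack{q\in\Qcal\\ q\nmid d}}X_q(P)\ge\overline W|P|-2\sqrt{2M\log N}-\frac{\log N}{\log Q}\,\frac{\min(|P|,2N/Q)}{Q}.
\end{equation*}
\end{lem}

\begin{dem}
Hoeffding's inequality \cite{Hoeffding} states that a sum of at most $M$ independent variables, each confined to an interval of length $1$, exceeds its mean by $t$ with probability at most $\exp(-2t^2/M)$, and likewise from below. We use it with $t=\sqrt{2M\log N}$, which makes this probability $N^{-4}$.

When $q\nmid d$, the variable $X_q(P)$ has mean $|P|/q$ and lies between $\lfloor|P|/q\rfloor$ and $\lceil|P|/q\rceil$. There are at most $N^3$ progressions. Outside an event of probability $1/N$, they all satisfy
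\begin{equation*}
\sum_{q\nmid d}X_q(P)\ge\delta|P|-\sum_{q|d}\frac{|P|}{q}-t.
\end{equation*}
The upper tail for $P=[1,N]$ gives $\overline W\le\delta+t/N$ outside an event of probability $N^{-4}$. Finally, at most $\log N/\log Q$ primes of $\Qcal$ divide $d$. If there is one, then $d>Q$ and so $|P|\le2N/Q$.
\end{dem}

\subsection{A sequence of logarithmic size}

We take $Q=\min(k^{2/3},N^{2/5})$ and let $\Qcal$ consist of all the primes $q$ with $Q<q\le2Q$. Then $M\ll Q/\log Q$ and $\delta\asymp1/\log Q$. In particular $\delta\le e^{-2}$ when $k_0$ is large.

For a given $n$, the probability that $W(n)\ge j$ is at most $\delta^j$. On taking $j=\lceil\log N\rceil$, we see that $W\le\log N$ on $[1,N]$ with probability at least $1-1/N$. We fix classes for which this bound and the conclusion of Lemma~\ref{random} both hold, and define
\begin{equation*}
s_n=1-W(n)/\overline W.
\end{equation*}
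These numbers have sum zero. By \eqref{mean} we have $1/\log Q\ll\overline W\le1/2$. Thus $s_n=1$ when $W(n)=0$, and $s_n\le-1$ otherwise. In all cases $|s_n|\ll(\log N)^2$.

For either value of $Q$, we have $\min(k,2N/Q)\le2Q^{3/2}$. Hence, when $|P|\le k$,
\begin{equation*}
\sum_{n\in P}s_n\le\frac1{\overline W}\Bigl(2\sqrt{2M\log N}+2\sqrt Q\,\frac{\log N}{\log Q}\Bigr)\ll\sqrt Q\,\log N.
\end{equation*}
This is part (a) of Theorem~\ref{upper}. The case $k=N$ is the second half of Theorem~\ref{main}.

\subsection{A set}

For part (b), we take $Q=k\lambda^{-1/3}$ and any $M=\lceil\lambda^{2/3}\rceil$ primes $q$ with $Q<q\le2Q$. There are enough of them, since $Q\ge k^{4/5}$ and $M\le2k^{2/5}$. We note that
\begin{equation*}
\lambda/2\le\delta k\le2\lambda,\qquad M^2/Q\le4\lambda^{5/3}/k\le4.
\end{equation*}
Let $B$ be the set of $n\in[1,N]$ with $W(n)\ge1$. Its density $\beta$ is at most $\overline W\le3\delta/2$. Inclusion and exclusion give $|B|\ge N\delta-M-N\delta^2/2-M^2/2$. Here $\delta\le2k^{-2/5}$, $N\delta\ge k\lambda/2$ and $M^2\le4\lambda k^{1/5}$, so that $\beta\ge\delta/2$ when $k_0$ is large. Thus $\lambda/4\le\beta k\le3\lambda$.

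It remains to show that the classes overlap little on a short progression. Fix $P$ with $|P|\le k$, and reveal one after the other the classes $a_q$ with $q\nmid d$. Let $Y_q$ be the number of points of $P$ that lie in the class $a_q$ and in a class revealed earlier. With $y=2\lambda^{1/3}$, we have
\begin{equation*}
0\le Y_q\le X_q(P)\le k/Q+1\le y.
\end{equation*}
The earlier classes cover at most $My$ points of $P$, so the conditional mean of $Y_q$ is at most $My/Q$. Using $e^x\le1+(e-1)x$ for $0\le x\le1$, we find that the mean of $\exp(\sum Y_q/y)$ is at most $\exp((e-1)M^2/Q)\le e^7$. By Markov's inequality,
\begin{equation*}
\sum_{q\nmid d}Y_q\le y\,(7+4\log N)
\end{equation*}
outside an event of probability $N^{-4}$.

We can therefore choose the classes so that this bound holds for all $P$ with at most $k$ terms, together with the conclusion of Lemma~\ref{random}. For such $P$,
\begin{equation*}
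|B\cap P|\ge\sum_{q\nmid d}\bigl(X_q(P)-Y_q\bigr)\ge\overline W|P|-C\lambda^{1/3}\log N.
\end{equation*}
Since $\overline W\ge\beta$, the proof of Theorem~\ref{upper} is complete.

\end{document}
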